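\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\cc}{\mathbb C}
\newcommand{\ff}{\mathbb F}
\newcommand{\ee}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\VV}{\mathcal V}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\av}{av}

\title{The Optimality of Bell Sampling for\\ Uncertainty Quantification in Pauli Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many copies of an $N$-qubit state are needed to estimate, or to certify, all its Pauli expectation values within $\epsilon$, when at most $k$ copies can be measured jointly. Bell measurements on pairs are known to do this with $O(N/\epsilon^4)$ copies. We prove that no adaptive protocol does better as long as $k\lesssim N/(\epsilon^2\log(1/\epsilon))$ and $\log(1/\epsilon)\lesssim\sqrt N$. For estimation this holds even if the state is known to be pure. One joint measurement of $O(N/\epsilon^2)$ copies suffices for certification, so for that task the range of $k$ is optimal up to the logarithm. The proof rests on an information inequality with the exact constant: for almost all Pauli perturbations of the maximally mixed state, a measurement of $k$ copies is no more informative than $\lfloor k/2\rfloor$ separate Bell measurements, up to a negligible remainder.
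\end{abstract}

\section{Introduction}

Consider a source of independent copies of an unknown density matrix $\theta$ on $N$ qubits, and observations $Z_1,Z_2,\dots$ generated by
\begin{equation}\label{model}
\pp_\theta(Z_t=z\mid Z_1,\dots,Z_{t-1})=\tr\big(M^t_z\,\theta^{\otimes k_t}\big),\qquad 1\le k_t\le k.
\end{equation}
The experimenter chooses the batch size $k_t$ and the measurement $(M^t_z)$ in the light of the earlier outcomes. The integer $k$ is the number of copies that can be stored and processed together. The quantities of interest are the $4^N$ Pauli expectation values of $\theta$. They are the data of compressed sensing tomography \cite{GLFBE10,FGLE12}, for which Carpentier, Eisert, Gross and Nickl \cite{CEGN15} constructed optimal confidence sets and stopping rules that certify a given precision. That work fixes the measurements, and its sample sizes are exponential in $N$. We ask for the cost of such guarantees when the error is the largest deviation of a Pauli expectation value and the measurements may be chosen freely. This is the Pauli case of Aaronson's shadow tomography problem \cite{A18}.

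For $k=1$ the cost is still exponential in $N$ \cite{HKP21,CCHL21}. For $k=2$, Bell sampling achieves precision $\epsilon$ with $O(N/\epsilon^4)$ copies \cite{HKP21,KGKB24,CGY24}. After $n$ copies the simultaneous error bars therefore have width $(N/n)^{1/4}$, while $4^N$ classical means have error bars of width $(N/n)^{1/2}$. It is now known that the fourth power of $1/\epsilon$ can be avoided if $k$ is unrestricted: the results of \cite{COPW26} give $O(N^{3/2}/\epsilon^3)$ copies, and those of \cite{JHL26,GPSTW26} give $O(N^2/\epsilon^2)$. One would like to know how much of this gain is available with batches of moderate size. In full state tomography the gain is gradual, the cost falling like $k^{-1/2}$ until it saturates \cite{KLMR26,NZ26}. For Pauli observables the closest earlier result is that of Chen, Gong and Ye \cite{CGY24}, who showed that order $\epsilon^{-4}$ copies are necessary for fixed $k$. Their lower bound decreases polynomially in $k$ and does not grow with $N$, so it leaves room for a gradual gain here too.

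Our main result is that there is no such gain. The cost stays at $N/\epsilon^4$, up to universal constants, from $k=2$ up to $k$ of order $N/(\epsilon^2\log(1/\epsilon))$. We prove this for the certification of a given candidate state, and for estimation under any rank constraint, including rank one. The cost of certification drops to $N/\epsilon^2$ as soon as $k$ is of that order. So, to improve on measurements of pairs at all, one has to measure jointly almost as many copies as the best unrestricted certificate uses in total. The reason is a link with binary codes: the information that a measurement can extract is bounded by the weight enumerator of a self-orthogonal code, and this is largest for the code that describes Bell sampling. The cases that our results leave open are listed at the end of Section \ref{main}.

\section{The framework of Pauli tomography}

\subsection{Notation}

Let $d=2^N$. We write $\Theta_+$ for the set of $d\times d$ density matrices and $R^+(r)$ for those of rank at most $r$. With $X,Z$ the usual $2\times2$ Pauli matrices, the Pauli observables are
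\[
P_x=\bigotimes_{j=1}^N i^{u_jw_j}X^{u_j}Z^{w_j},\qquad x=(u,w)\in\VV=\ff_2^N\times\ff_2^N .
\]
Thus $|\VV|=d^2$, and we put $\VV^*=\VV\setminus\{0\}$. Errors are measured in the norm
\[
\|A\|_P=\max_{x\in\VV}|\tr(P_xA)| ,
\]
and $|C|_P$ is the diameter of a set $C$ in this norm.

For $S\subset\{1,\dots,k\}$ we let $A^S$ act on $(\cc^d)^{\otimes k}$ as $A$ on each factor in $S$ and as the identity on the others. The normalised trace on this space is $\tau=d^{-k}\tr$. The matrices $P_x^S$ with $x\in\VV^*$ and $S\neq\emptyset$ are orthonormal for the inner product $\tau(A^*B)$. Uniform averages are denoted by $\av$, logarithms are natural, and $\simeq$ means equality up to universal constant factors.

\subsection{Measurement protocols}

A measurement of $m$ copies is a family $(M_z)$ of positive semi-definite matrices on $(\cc^d)^{\otimes m}$ with sum $I$. We take the set of outcomes to be finite, but of arbitrary size. A \emph{$k$-copy protocol} generates observations as in (\ref{model}), stops at a data-driven time, and returns a function of the observations. It uses $\hat n=\sum_tk_t$ copies. Randomisation and auxiliary quantum systems are covered by this description, and there is no computational restriction. Only classical information is carried from one batch to the next.

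Our lower bounds hold in the following range, where $c>0$ is a constant that will be specified in each statement.

\begin{condition}\label{range}
We have $0<\epsilon\le1$ and, with $\ell=\log(e/\epsilon)$,
\[
\ell^2\le cN,\qquad k\le \frac{cN}{\epsilon^2\ell}.
\]
\end{condition}

Since $\ell\ge1$, the condition implies $N\ge1/c$ and $\ell\le cN$. For large $N$ it admits every precision that is an inverse power of $N$. Some lower bound on $\epsilon$ is unavoidable, because for $\epsilon$ exponentially small in $N$ full tomography needs fewer than $N/\epsilon^4$ copies. We have not tried to optimise numerical constants.

\subsection{Estimation by Bell sampling}

The matrices $P_x\otimes P_x$, $x\in\VV$, commute, and measuring them together is called Bell sampling. It leads to a $2$-copy protocol \cite{HKP21,KGKB24,CGY24} whose output $\hat\theta$ satisfies
\begin{equation}\label{bell}
\inf_{\theta\in\Theta_+}\pp_\theta\big(\|\hat\theta-\theta\|_P\le\epsilon\big)\ge1-\delta,
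\qquad \hat n\lesssim\frac{N+\log(1/\delta)}{\epsilon^4}.
\end{equation}
The short argument is recalled in the appendix.

\section{Main results}\label{main}

\subsection{Estimation, certificates and sequential protocols}

We consider two tasks. In the first the experimenter has to produce an estimate. In the second a candidate is given, and it only has to be confirmed.

\begin{definition}\label{cost}
a) For $\Theta\subset\Theta_+$, let $n_k(\epsilon,\Theta)$ be the least $n$ for which some $k$-copy protocol returns a Hermitian matrix $\hat\theta$ with
\[
\pp_\theta\big(\|\hat\theta-\theta\|_P\le\epsilon,\ \hat n\le n\big)\ge2/3\quad\text{for all }\theta\in\Theta .
\]
b) Let $n_k^{\rm cert}(\epsilon)$ be the least $n$ such that for every $\vartheta\in\Theta_+$ some $k$-copy protocol satisfies
\[
\pp_\vartheta(\text{accept},\ \hat n\le n)\ge2/3,\qquad
\pp_\theta(\text{accept})\le1/3\quad\text{for all }\theta\in\Theta_+\text{ with }\|\theta-\vartheta\|_P>\epsilon .
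\]
\end{definition}

\begin{theorem}\label{rate}
Let $k\ge2$ and $\epsilon\le1/5$, and assume Condition \ref{range} with $c=10^{-8}$. Then, for every $1\le r\le d$,
\[
n_k\big(\epsilon,R^+(r)\big)\simeq n_k^{\rm cert}(\epsilon)\simeq\frac N{\epsilon^4}.
\]
\end{theorem}

The lower bounds are the new part of this theorem. They show that neither larger batches, nor adaptivity, nor a low rank hypothesis improves on (\ref{bell}). The restriction on $k$ cannot be relaxed by more than a factor of order $\ell$, as the next result shows. Its upper bound is an application of the quantum OR test of Harrow, Lin and Montanaro \cite{HLM17}, and we include it for comparison.

\begin{theorem}\label{collective}
There is a universal constant $C$ such that $n_k^{\rm cert}(\epsilon)\simeq N/\epsilon^2$ whenever $\epsilon\le1/5$ and $k\ge CN/\epsilon^2$.
\end{theorem}

Take for instance $\epsilon=1/N$ with $N$ large. Certification costs order $N^5$ copies for all batch sizes from $2$ to a small multiple of $N^3/\log N$, and order $N^3$ copies once the batch size is a large multiple of $N^3$. In the first range estimation also costs order $N^5$, whereas $O(N^4)$ copies suffice without a restriction on $k$, by \cite{JHL26,GPSTW26}.

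\subsection{The diameter of honest confidence sets}

The lower bounds come from the states
\begin{equation}\label{hard}
\theta_*=\frac Id,\qquad \theta_x=\frac{I+\epsilon P_x}{d},\quad x\in\VV^*,
\end{equation}
which were also used in \cite{CCHL21,CGY24}. They satisfy $\|\theta_x-\theta_*\|_P=\epsilon$. We write $\pp_*$ and $\pp_x$ for the corresponding laws of the observations.

\begin{theorem}\label{testing}
Assume Condition \ref{range} with $c=10^{-5}$. Consider a $k$-copy protocol that never uses more than $n\le N/(200\epsilon^4)$ copies. Then, for every event $A$,
\begin{equation}\label{tv}
\Big|\pp_*(A)-\av_{x\in\VV^*}\pp_x(A)\Big|\le e^{-N/200}.
\end{equation}
In particular, if the protocol returns a set $C_n$ with $\pp_\theta(\theta\in C_n)\ge1-\alpha$ for all $\theta\in\Theta_+$, then
\[
\pp_*\big(|C_n|_P<\epsilon\big)\le2\alpha+e^{-N/200}.
\]
\end{theorem}

In the range of Condition \ref{range}, the optimal diameter of an honest confidence set is therefore of order $(N/n)^{1/4}$.

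\subsection{An information inequality for collective measurements}

The central result concerns a single measurement $(M_z)$ of $k$ copies. Let $\nu$ and $\nu_x$ be the laws of its outcome under $\theta_*$ and $\theta_x$, and let
\[
\chi_x^2=\sum_z\frac{(\nu_x(z)-\nu(z))^2}{\nu(z)}
\]
be their chi-square divergence. For one Bell measurement the likelihood ratio takes the values $1\pm\epsilon^2$. Bell sampling of $\lfloor k/2\rfloor$ disjoint pairs thus has $\chi_x^2=W_k$ for all $x\in\VV^*$, where
\[
W_k=(1+\epsilon^4)^{\lfloor k/2\rfloor}-1 .
\]
An observer who knows $x$ can measure $P_x$ on each copy and reach the much larger value $(1+\epsilon^2)^k-1$.

\begin{theorem}\label{info}
Assume Condition \ref{range} with $c=10^{-5}$. For every measurement of $k$ copies, all but at most $2d^{\,2-1/21}$ of the indices $x\in\VV^*$ satisfy
\begin{equation}\label{chi}
\sqrt{\chi_x^2}\le\sqrt{W_k}+4e^{-N/(250\ell)} .
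\end{equation}
\end{theorem}

Under Condition \ref{range} the remainder is less than $\epsilon^{400}$, while $\sqrt{W_k}\ge\epsilon^2$ for $k\ge2$. The inequality is therefore attained by Bell sampling up to a negligible term. Exceptional indices must be allowed, since one can always measure $d$ commuting Pauli observables directly. Their proportion is exponentially small in $N$, and this is the source of the factor $N$ in Theorem \ref{rate}.

The proof expands the likelihood ratio over subsets $S$ of the copies. Subsets of odd size carry almost no information. For a subset of even size the matrices $P_x^S$ commute, and their joint eigenspaces are labelled by $\VV$. Information is gained only if the outcome makes some label likely. Two facts then limit the total. First, the labels of two subsets with odd intersection cannot both be known, so the useful subsets lie, in effect, in a self-orthogonal code. Second, contributions of different subsets reinforce each other only when their labels are related. This occurs on a very small subspace, which a measurement cannot favour because its elements sum to the identity. The relation between self-orthogonal codes and tensor powers of Pauli matrices is familiar from the study of the Clifford group \cite{GNW21}. Here it governs arbitrary measurements.

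\subsection{Conclusions}

For Pauli observables the benefit of collective measurements arrives in two steps. Going from one copy to two removes the exponential dependence on $N$. The next improvement requires batches of order at least $N/(\epsilon^2\ell)$. This applies in particular to any implementation of the recent shadow tomography bounds \cite{COPW26,JHL26,GPSTW26} in the model (\ref{model}), whenever they improve on the order of (\ref{bell}) and $\ell^2\le 10^{-8}N$.

Three questions remain open. We do not determine the cost for $k$ between $N/(\epsilon^2\ell)$ and $N/\epsilon^2$. We do not treat protocols that keep a quantum memory between batches. Finally, we do not decide whether unrestricted measurements can \emph{estimate} all Pauli expectation values with $O(N/\epsilon^2)$ copies; Theorem \ref{collective} gives this order for certification only.

\section{Proofs}

We use the following description of a measurement $(M_z)$ of $k$ copies throughout. Discard the zero elements. Then $\nu(z)=\tau(M_z)$, and we put
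\[
\langle A\rangle_z=\frac{\tr(M_zA)}{\tr M_z},\qquad
X_x=(I+\epsilon P_x)^{\otimes k}=\sum_S\epsilon^{|S|}P_x^S .
\]
For each $z$ the functional $\langle\cdot\rangle_z$ is the expectation in a quantum state, and the likelihood ratio is $\nu_x(z)/\nu(z)=\langle X_x\rangle_z$. Since $\sum_zM_z=I$, every Hermitian $A$ satisfies
\begin{equation}\label{bessel}
\ee_\nu\langle A\rangle_z^2\le\ee_\nu\langle A^2\rangle_z=\tau(A^2).
\end{equation}
By orthonormality of the $P^S_x$ it follows that, for real numbers $c_x$,
\begin{equation}\label{orth}
\ee_\nu\Big(\sum_{x\in\VV^*}c_x\big(\langle X_x\rangle_z-1\big)\Big)^2\le\big((1+\epsilon^2)^k-1\big)\sum_{x\in\VV^*}c_x^2 .
\end{equation}
We also fix the abbreviation $D=d^{1/21}$, and note that $\log D\ge0.033N$. Theorem \ref{rate} will be deduced from Theorem \ref{testing}, and Theorem \ref{testing} from Theorem \ref{info}.

\subsection{Proof of Theorem \ref{rate}}

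The upper bound for estimation is (\ref{bell}). For certification, apply (\ref{bell}) with precision $\epsilon/2$ and accept if $\|\hat\theta-\vartheta\|_P\le\epsilon/2$.

For the lower bounds we may assume that the protocol always uses exactly $n$ copies. Indeed, we can halt it before it exceeds $n$ copies, rejecting or returning $0$, and we can use up any remaining copies by trivial one-copy measurements. The guarantees in Definition \ref{cost} are preserved.

A certificate for $\vartheta=\theta_*$ accepts with probability at least $2/3$ under $\theta_*$, and at most $1/3$ under each $(I+2\epsilon P_x)/d$. Theorem \ref{testing}, with $2\epsilon$ in place of $\epsilon$, gives $n_k^{\rm cert}(\epsilon)>N/(3200\epsilon^4)$.

For estimation it suffices to treat $r=1$. Suppose that a protocol for pure states uses $n\le10^{-6}N/\epsilon^4$ copies. Condition \ref{range} gives $N\ge10^8$ and $\max(n,1/\epsilon)\le d^{1/100}$. We will turn the protocol into one for mixed states on fewer qubits, by a variant of the random purification of \cite{TWZ25}.

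\medskip\noindent\textbf{STEP I: Random pure states.}
Split the qubits into a first register of $N'=\lfloor N/4\rfloor$ qubits and a second register, with dimensions $d'=2^{N'}$ and $d''=d/d'$. Let $\rho$ be one of the states (\ref{hard}) on the first register, with $5\epsilon$ in place of $\epsilon$. Let $\psi\in\cc^d$ be a circular complex Gaussian vector with covariance $\Sigma=\rho\otimes I/d''$, and put $\phi=\psi/\|\psi\|$. We have $\tr\Sigma=1$ and $\|\Sigma\|_{op}\le2/d$. Wick's formula reads
\begin{equation}\label{wick}
\ee(\psi\psi^*)^{\otimes m}=m!\,\Pi_{\rm sym}\Sigma^{\otimes m},
\end{equation}
where $\Pi_{\rm sym}$ is the average of the permutations $\pi$ of the $m$ factors. Write ${\rm cyc}(\pi)$ for the number of cycles, and recall that $\sum_\pi s^{m-{\rm cyc}(\pi)}=\prod_{j<m}(1+js)$. Taking the trace of (\ref{wick}) gives the upper bound in
\begin{equation}\label{norm}
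1\le\ee\|\psi\|^{2m}\le\prod_{j<m}(1+2j/d)\le e^{m^2/d},
\end{equation}
and the lower bound is Jensen's inequality.

For a Pauli matrix $P$ on the first register, $\psi^*(P\otimes I)\psi$ has mean $\tr(P\rho)$ and variance $\tr[((P\otimes I)\Sigma)^2]\le2/d$. There are at most $\sqrt d$ such matrices, the identity included. By Chebyshev's inequality, all these variables are within $\epsilon/2$ of their means except with probability $8/(\epsilon^2\sqrt d)$. When they are, the partial trace over the second register satisfies
\begin{equation}\label{typical}
\|\tr_2(\phi\phi^*)-\rho\|_P\le\epsilon .
\end{equation}

\medskip\noindent\textbf{STEP II: Simulation.}
Consider the completely positive map
\[
\mathcal R_m(A)=m!\,\Pi_{\rm sym}\big(A\otimes(I/d'')^{\otimes m}\big)\Pi_{\rm sym}
\]
from $m$ copies of the first register to $m$ copies of both. By (\ref{wick}), $\mathcal R_m(\rho^{\otimes m})=\ee(\psi\psi^*)^{\otimes m}$. Moreover
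\[
\mathcal R_m^*(I)=\sum_\pi(d'')^{{\rm cyc}(\pi)-m}\pi\preceq\lambda_mI,\qquad \lambda_m=\prod_{j<m}(1+j/d'').
\]
Whenever the given protocol asks for a measurement $(M_z)$ of $m$ copies, we measure $\rho^{\otimes m}$ with the elements $\mathcal R_m^*(M_z)/\lambda_m$, completed by one more element on which we abort. This is a $k$-copy protocol on $N'$ qubits. By (\ref{norm}) the step aborts with probability at most $1-1/\lambda_m\le m^2/d''$, so the total probability of aborting is at most $n^2/d''$.

Bombieri's inequality \cite{BBEM90} states that $\ee|fg|^2\ge\ee|f|^2\,\ee|g|^2$ for homogeneous holomorphic polynomials $f,g$ of a standard complex Gaussian vector. (An inequality of this kind is used for purity testing in \cite{CGY24}.) For $M\succeq0$, the function $\tr(M(\psi\psi^*)^{\otimes m})$ is a sum of squared moduli of such polynomials. Hence a complete sequence $\mathbf z=(z_t)$ of outcomes of the given protocol occurs in the simulation with probability at most
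\[
\prod_t\ee\tr\big(M^t_{z_t}(\psi\psi^*)^{\otimes k_t}\big)
\le\ee\prod_t\tr\big(M^t_{z_t}(\psi\psi^*)^{\otimes k_t}\big)
=\ee\big[\|\psi\|^{2n}\,\pp_{\phi\phi^*}(\mathbf z)\big].
\]

\medskip\noindent\textbf{STEP III: Conclusion.}
Let $F$ be the event $\|\tr_2\hat\theta-\rho\|_P>2\epsilon$. If (\ref{typical}) holds then $\pp_{\phi\phi^*}(F)\le1/3$. We sum the last display over $\mathbf z\in F$ and use the Cauchy--Schwarz inequality and (\ref{norm}). The probability that the simulation aborts or ends in $F$ is then at most
\[
\frac{n^2}{d''}+e^{2n^2/d}\Big(\frac19+\frac8{\epsilon^2\sqrt d}\Big)^{1/2}\le0.34 .
\]
So the event that the simulation ends with $\|\tr_2\hat\theta-I/d'\|_P\le2\epsilon$ has probability at least $0.66$ if $\rho=I/d'$, and at most $0.34$ for each of the other states $\rho$. But $(N',5\epsilon,k)$ satisfies Condition \ref{range} with $c=10^{-5}$, and $n\le N'/(200(5\epsilon)^4)$. This contradicts Theorem \ref{testing}.

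\subsection{Proof of Theorem \ref{collective}}

A protocol that uses at most $n$ copies is one measurement of $n$ copies. Apply (\ref{orth}) with $k=n$, with $2\epsilon$ in place of $\epsilon$, and with $c_x=1/(d^2-1)$. A certificate for $\theta_*$ forces the left-hand side to be at least $4/9$. Hence $e^{4n\epsilon^2}\ge1+\frac49(d^2-1)\ge d^{8/9}$, which is the lower bound.

For the upper bound let $Q_x$ be the spectral projection of $n^{-1}\sum_{j\le n}P_x^{\{j\}}$ onto the eigenvalues at distance more than $\epsilon/2$ from $\tr(P_x\vartheta)$. Let $\Pi$ be the spectral projection of $Q=\sum_xQ_x$ onto $[0,1/9]$. We measure $(\Pi,I-\Pi)$ and accept on the first outcome. Put $\eta=2e^{-n\epsilon^2/8}$. If $\theta=\vartheta$, the inequalities of Hoeffding and Markov bound the probability of rejection by $9d^2\eta$. If $\|\theta-\vartheta\|_P>\epsilon$, then $\tr((I-Q_x)\theta^{\otimes n})\le\eta$ for some $x$. Also $\|\Pi Q_x\|_{op}^2\le\|\Pi Q\Pi\|_{op}\le1/9$. Writing $\Pi=\Pi Q_x+\Pi(I-Q_x)$ we find $\tr(\Pi\theta^{\otimes n})\le(1/3+\sqrt\eta)^2$. Both errors are at most $1/3$ when $n$ is a large enough multiple of $N/\epsilon^2$.

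\subsection{Proof of Theorem \ref{testing}}

We add empty steps, with $k_t=0$, so that the protocol has exactly $n$ steps. Let $L_t(x)$ be the likelihood ratio of $\pp_x$ to $\pp_*$ after $t$ steps. It is a $\pp_*$-martingale. Let $B_t\subset\VV^*$ be the set of indices for which the measurement of step $t$ violates (\ref{chi}), with $k_t$ in place of $k$; for an empty step $B_t=\emptyset$. This set is determined by $Z_1,\dots,Z_{t-1}$, and $|B_t|/|\VV^*|\le3/D$ by Theorem \ref{info}. The remainder in (\ref{chi}) is at most $\epsilon^2$, so for $x\notin B_t$ and $k_t\ge1$ the divergence of step $t$ satisfies
\begin{equation}\label{step}
1+\chi_x^2\le1+2W_{k_t}+2\epsilon^4\le(1+W_{k_t})^2(1+2\epsilon^4)\le e^{3k_t\epsilon^4}.
\end{equation}

We freeze the likelihood ratio just before $x$ becomes exceptional. That is, let $\sigma_x=\inf\{t:x\in B_t\}$ and $\tilde L_t(x)=L_{\min(t,\sigma_x-1)}(x)$. Since $\{\sigma_x=t\}$ is known at time $t-1$, this is again a martingale. By (\ref{step}) the process $\tilde L_t(x)^2\exp(-3\epsilon^4\sum_{s\le t}k_s)$ is a supermartingale, and so
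\begin{equation}\label{second}
\ee_*\tilde L_t(x)^2\le G:=e^{3n\epsilon^4},\qquad t\le n .
\end{equation}
Freezing changes little. By the martingale property and (\ref{second}),
\[
\ee_*|L_n(x)-\tilde L_n(x)|\le2\,\ee_*\big[\tilde L_n(x)1\{\sigma_x\le n\}\big]\le2\sqrt{G\,\pp_*(\sigma_x\le n)} .
\]
As $\av_x\pp_*(\sigma_x\le n)\le3n/D$, the average of the right-hand side over $x\in\VV^*$ is at most $2\sqrt{3nG/D}$.

Next consider the martingale $Y_t=\av_x\tilde L_t(x)$, which starts at $1$. Conditionally on the past, its increment at step $t$ has the form in (\ref{orth}), with $c_x=1\{\sigma_x>t\}\tilde L_{t-1}(x)/(d^2-1)$. Condition \ref{range} gives $(1+\epsilon^2)^k\le D$. Therefore, by (\ref{second}) and orthogonality of the increments,
\[
\ee_*(Y_n-1)^2\le\frac{nDG}{d^2-1}.
\]
The left-hand side of (\ref{tv}) is thus at most
\[
\tfrac12\,\ee_*\Big|\av_xL_n(x)-1\Big|\le\sqrt{\frac{3nG}D}+\frac12\sqrt{\frac{nDG}{d^2-1}}\le2\sqrt{\frac{nG}D}.
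\]
Here $G\le e^{0.015N}$, $D\ge e^{0.033N}$ and $n\le Ne^{4\ell}\le e^{0.001N}$. Since $N\ge10^5$, this proves (\ref{tv}).

For the last claim take $A=\{\theta_*\in C_n,\ |C_n|_P<\epsilon\}$. On this event no $\theta_x$ belongs to $C_n$, so $\pp_x(A)\le\alpha$ for every $x$. It remains to apply (\ref{tv}) and to add $\pp_*(\theta_*\notin C_n)\le\alpha$.

\subsection{Proof of Theorem \ref{info}}

For $x=(u,w)$ and $y=(u',w')$ in $\VV$ define, modulo $2$,
\[
q(x)=u\cdot w,\qquad [x,y]=u\cdot w'+u'\cdot w .
\]
The functions $e_b(x)=(-1)^{[b,x]}$, $b\in\VV$, are the characters of $\VV$. A set of copies is called even or odd according to its size. The algebra we need is collected in the next lemma, which is proved in the appendix.

\begin{lemma}\label{algebra}
For every non-empty even $S$ there are mutually orthogonal projections $\Pi_S(b)$, $b\in\VV$, with sum $I$, such that
\[
P_x^S=(-1)^{q(x)|S|/2}\sum_{b\in\VV}e_b(x)\Pi_S(b).
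\]
For $H\subset\VV$ put $\Pi_S(H)=\sum_{b\in H}\Pi_S(b)$. If $S\neq S'$ are non-empty and even, then:
\begin{itemize}
\item[a)] $\tau\big(\Pi_S(H)\Pi_{S'}(H)\big)=|H|^2/d^4$;
\item[b)] if $|S\cap S'|$ is even, $\Pi_S(H)$ and $\Pi_{S'}(H)$ commute;
\item[c)] if $|S\cap S'|$ is odd, $\|\Pi_S(H)\Pi_{S'}(H)\|_{op}\le|H|/d$.
\end{itemize}
Finally:
\begin{itemize}
\item[d)] if $S$ is odd, then $\av_{x\in\VV}\langle P_x^S\rangle^2\le1/d$ in every state.
\end{itemize}
\end{lemma}

Fix a set $B\subset\VV^*$ with $|B|\ge d^2/D$ on which $q$ is constant. For functions of $(z,x)$ write
\[
\|f\|_B^2=\ee_\nu\av_{x\in B}f(z,x)^2 .
\]
We will prove that
\begin{equation}\label{goal}
\Big(\av_{x\in B}\chi_x^2\Big)^{1/2}=\Big\|\sum_{S\neq\emptyset}\epsilon^{|S|}\langle P_x^S\rangle_z\Big\|_B\le\sqrt{W_k}+4e^{-N/(250\ell)} .
\end{equation}
This implies the theorem. For if (\ref{chi}) failed for more than $2d^2/D$ indices, those with the more frequent value of $q$ would form a set $B$ violating (\ref{goal}).

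\medskip\noindent\textbf{STEP I: Large sets and odd sets.}
Let $J=\lfloor\log D/(4\ell)\rfloor$. The number of sets $S$ with $|S|\le J$ is at most
\[
\epsilon^{-2J}(1+\epsilon^2)^k\le e^{2J\ell+k\epsilon^2}\le D .
\]
By (\ref{bessel}), the part of the sum in (\ref{goal}) with $|S|>J$ has squared norm at most
\[
\sum_{j>J}\binom kj\epsilon^{2j}\le e^{-(J+1)}(1+e\epsilon^2)^k
\le\exp\Big(-\frac{0.033N}{4\ell}+\frac{10^{-5}eN}{\ell}\Big)\le e^{-N/(125\ell)} .
\]
For non-negative functions we have $\av_{x\in B}\le D\av_{x\in\VV}$. So by Lemma \ref{algebra}d) each odd set contributes at most $\sqrt{D/d}=D^{-10}$ in norm, and all odd sets of size at most $J$ together contribute at most $D^{-9}$.

There remains the family $\mathcal S$ of non-empty even sets of size at most $J$, with $|\mathcal S|\le D$. For $S\in\mathcal S$ let $p_S(b)=\langle\Pi_S(b)\rangle_z$. This is a probability distribution on $\VV$ that depends on $z$. Since $q$ is constant on $B$, there are numbers $a_S=\pm\epsilon^{|S|}$ such that, for $x\in B$,
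\[
\sum_{S\in\mathcal S}\epsilon^{|S|}\langle P_x^S\rangle_z=\sum_{b\in\VV}m(b)e_b(x),\qquad m(b)=\sum_{S\in\mathcal S}a_Sp_S(b).
\]

\medskip\noindent\textbf{STEP II: Unlikely labels.}
Define the set of likely labels,
\[
H=H(z)=\big\{b:\ p_S(b)\ge D^{-7}\text{ for some }S\in\mathcal S\big\},\qquad|H|\le D^8 .
\]
By Parseval's identity and the Cauchy--Schwarz inequality, for every $z$,
\[
\av_{x\in B}\Big(\sum_{b\notin H}m(b)e_b(x)\Big)^2\le D\sum_{b\notin H}m(b)^2
\le D^2\sum_{S\in\mathcal S}\sum_{b\notin H}p_S(b)^2\le D^{-4}.
\]
The labels outside $H$ thus contribute at most $D^{-2}$ in norm, and it remains to bound
\[
f(z,x)=\sum_{b\in H}m(b)e_b(x).
\]

\medskip\noindent\textbf{STEP III: Separating two effects.}
Put $g(s)=\av_{x\in B}e_s(x)$ and $\Gamma=\{s\in\VV:|g(s)|\ge D^{-6}\}$. Parseval's identity gives $\sum_sg(s)^2=d^2/|B|\le D$, so $|\Gamma|\le D^{13}$. Note that $\Gamma$ does not depend on $z$. Since $\sum_b|m(b)|\le D$ and $|g|\le1$,
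\begin{align*}
\av_{x\in B}f(z,x)^2&=\sum_{b,b'\in H}m(b)m(b')g(b+b')\\
&\le D^{-4}+\sum_{\substack{b,b'\in H\\ b+b'\in\Gamma}}\ \sum_{S,S'\in\mathcal S}|a_Sa_{S'}|\,p_S(b)p_{S'}(b').
\end{align*}
The last sum is symmetric under exchange of $(S,b)$ and $(S',b')$. As $|a_Sa_{S'}|\le(a_S^2+a_{S'}^2)/2$, we may replace $|a_Sa_{S'}|$ by $a_S^2$. Dropping the constraint $b'\in H$ then gives
\begin{equation}\label{split}
\av_{x\in B}f(z,x)^2\le D^{-4}+\Big\langle\sum_{S\in\mathcal S}a_S^2\,\Pi_S(H)\Big\rangle_z\cdot\max_{b\in\VV}\langle K_b\rangle_z,
\qquad K_b=\sum_{S\in\mathcal S}\Pi_S(b+\Gamma).
\end{equation}
We bound the first factor for every $z$, and the second on average over $z$.

\medskip\noindent\textbf{STEP IV: The sets whose labels can be known together.}
Fix $z$, and with it $H$. By Lemma \ref{algebra}b) and c), the projections $\Pi_S(H)$, $S\in\mathcal S$, satisfy the hypothesis of Lemma \ref{projections} below with $\kappa=D^8/d=D^{-13}$, two sets being compatible when their intersection is even. A family of pairwise compatible even sets spans a self-orthogonal binary code of length $k$. By Lemma \ref{code} below, with $t=\epsilon^2$, the sum of the weights $a_S^2=\epsilon^{2|S|}$ over such a family is at most $W_k$. Therefore
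\begin{equation}\label{first}
\Big\langle\sum_{S\in\mathcal S}a_S^2\,\Pi_S(H)\Big\rangle_z\le W_k+4D^{-9}.
\end{equation}
The left-hand side is also at most $|\mathcal S|\le D$.

\medskip\noindent\textbf{STEP V: Related labels are rare.}
As $K_b$ is a sum of projections,
\[
R_b:=K_b^2-K_b=\sum_{S\neq S'}\Pi_S(b+\Gamma)\,\Pi_{S'}(b+\Gamma).
\]
If $\langle K_b\rangle_z>1$ then $\langle K_b\rangle_z-1\le\langle K_b\rangle_z^2-\langle K_b\rangle_z\le\langle R_b\rangle_z$. Hence
\[
\max_b\langle K_b\rangle_z\le1+\Delta(z),\qquad\Delta(z)=\max_b|\langle R_b\rangle_z| .
\]
By Lemma \ref{algebra}a) each summand $A$ of $R_b$ has $\tau(A^*A)^{1/2}=|\Gamma|/d^2$, so that $\tau(R_b^2)^{1/2}\le D^{15}/d^2$. The $d^2$ matrices $R_b$ are Hermitian and do not depend on $z$. We can thus use (\ref{bessel}) to get
\begin{equation}\label{collision}
\ee_\nu\Delta\le\Big(\sum_{b\in\VV}\tau(R_b^2)\Big)^{1/2}\le\frac{D^{15}}d=D^{-6}.
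\end{equation}
Inserting (\ref{first}) and (\ref{collision}) into (\ref{split}) yields
\[
\|f\|_B^2\le D^{-4}+W_k+4D^{-9}+D\cdot D^{-6}\le W_k+2D^{-4}.
\]
Together with Steps I and II, this bounds the norm in (\ref{goal}) by
\[
\sqrt{W_k}+(\sqrt2+1)D^{-2}+D^{-9}+e^{-N/(250\ell)}\le\sqrt{W_k}+4e^{-N/(250\ell)},
\]
which completes the proof.

\medskip
It remains to establish the two lemmas used in Step IV.

\begin{lemma}\label{projections}
Let $Q_1,\dots,Q_m$ be orthogonal projections, and let $w_1,\dots,w_m,\kappa\in[0,1]$. Suppose each pair $i\neq j$ is declared either compatible, in which case $Q_iQ_j=Q_jQ_i$, or incompatible, in which case $\|Q_iQ_j\|_{op}\le\kappa$. If $\sum_{i\in F}w_i\le W$ for every set $F$ of pairwise compatible indices, then in every state
\[
\sum_iw_i\langle Q_i\rangle\le W+4m^4\kappa .
\]
\end{lemma}

\begin{proof}
Perform the projective measurements $(Q_i,I-Q_i)$ one after another on the given state, and let $F$ be the random set of those $i$ for which the outcome is $Q_i$. The maps
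\[
\Phi_i(A)=Q_iAQ_i+(I-Q_i)A(I-Q_i)
\]
are contractions in operator norm, and $\|\Phi_i(Q_j)-Q_j\|_{op}=\|Q_iQ_j-Q_jQ_i\|_{op}\le2\kappa$. By telescoping, a composition of at most $m$ of these maps moves $Q_j$ by at most $2m\kappa$. Consequently
\[
\Pr(j\in F)=\big\langle\Phi_1\cdots\Phi_{j-1}(Q_j)\big\rangle\ge\langle Q_j\rangle-2m\kappa .
\]
Likewise, for an incompatible pair $i<j$,
\[
\Pr(i,j\in F)\le\big\|Q_i\,\Phi_{i+1}\cdots\Phi_{j-1}(Q_j)\,Q_i\big\|_{op}\le\kappa^2+2m\kappa\le3m\kappa .
\]
So $F$ is pairwise compatible except with probability $\frac32m^3\kappa$, and
\[
\sum_jw_j\langle Q_j\rangle\le\ee\sum_{j\in F}w_j+2m^2\kappa\le W+\tfrac32m^4\kappa+2m^2\kappa .\qedhere
\]
\end{proof}

\begin{lemma}\label{code}
If $\mathcal C\subset\ff_2^k$ is a self-orthogonal linear code and $t\ge0$, then
\[
\sum_{v\in\mathcal C\setminus\{0\}}t^{|v|}\le(1+t^2)^{\lfloor k/2\rfloor}-1,
\]
where $|v|$ is the Hamming weight.
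\end{lemma}

\begin{proof}
We use the standard fact that such a code has two disjoint information sets. Let $r=\dim\mathcal C$. After permuting coordinates, $\mathcal C$ has a generator matrix $(I_r\mid A)$. Self-orthogonality means $AA^T=I_r$ over $\ff_2$. Thus $A$ contains an invertible $r\times r$ submatrix $A'$, and $r\le\lfloor k/2\rfloor$. Since $u\mapsto uA'$ permutes $\ff_2^r$, the Cauchy--Schwarz inequality gives, for $t\le1$,
\[
\sum_{v\in\mathcal C}t^{|v|}\le\sum_{u\in\ff_2^r}t^{|u|}\,t^{|uA'|}\le\sum_{u\in\ff_2^r}t^{2|u|}=(1+t^2)^r .
\]
This is the case used above. For $t>1$ the first inequality holds with an additional factor $t^{2\lfloor k/2\rfloor-2r}$ when $k$ is even. When $k$ is odd, every codeword has even weight at most $k-1$, and we argue as follows. The complements of the codewords, extended by a final coordinate $1$, belong to the self-orthogonal code of length $k+1$ spanned by $\mathcal C$ and the all-ones vector. Extend this code to a self-dual one and choose its first information set to contain the last coordinate. With $s=1/t$ and $r'=(k+1)/2$, the same inequality, restricted to the $u$ whose last information bit is $1$, gives
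\[
\sum_{v\in\mathcal C}s^{k+1-|v|}\le\Big(s^2(1+s^2)^{r'-1}\Big)^{1/2}\Big(\sum_{y\in Y}s^{2|y|}\Big)^{1/2},
\]
where $Y\subset\ff_2^{r'}$ is the complement of a linear hyperplane. If this hyperplane is defined by a vector of weight $j\ge1$, the last sum equals $\frac12\big((1+s^2)^{r'}-(1-s^2)^j(1+s^2)^{r'-j}\big)\le s^2(1+s^2)^{r'-1}$. Multiplying by $t^{k+1}$ gives the claim.
\end{proof}

\section{Appendix}

\subsection{Bell sampling and the bound (\ref{bell})}

We follow \cite{KGKB24,CGY24}, and abbreviate $\theta(x)=\tr(P_x\theta)$. A Bell measurement of $\theta\otimes\vartheta$ produces, for all $x$ at once, a sign with mean $\theta(x)\vartheta(x)$. By Hoeffding's inequality, $O((N+\log(1/\delta))/\eta^2)$ repetitions determine all these products within $\eta$, with probability at least $1-\delta/2$.

First apply this to $\theta\otimes\theta$, to get estimates $u_x$ of $\theta(x)^2$. Choose a state $\vartheta$ with $|\vartheta(x)^2-u_x|\le\eta$ for all $x$. If the estimates are accurate, $\theta$ itself shows that such a state exists. Then apply the same procedure to $\theta\otimes\vartheta$, using fresh copies of $\theta$, to get estimates $v_x$ of $\theta(x)\vartheta(x)$.

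If $|\vartheta(x)|\ge\sqrt\eta$, set $\hat\theta(x)=v_x/\vartheta(x)$; the error is at most $\sqrt\eta$. Otherwise $\theta(x)^2\le3\eta$, and we set $\hat\theta(x)=0$. With $\eta=\epsilon^2/3$, the matrix $\hat\theta=d^{-1}\sum_x\hat\theta(x)P_x$ satisfies (\ref{bell}).

\subsection{Proof of Lemma \ref{algebra}}

For $x=(u,w)$ let $U_x=\bigotimes_jX^{u_j}Z^{w_j}$. Then $U_xU_y=\pm U_{x+y}$ and $U_xU_y=(-1)^{[x,y]}U_yU_x$. If $S$ is even the first sign cancels, so $x\mapsto U_x^S$ is a unitary representation of the abelian group $\VV$. Its spectral projections are
\[
\Pi_S(b)=\av_{x\in\VV}e_b(x)U_x^S .
\]
The formula for $P_x^S$ follows from $P_x^S=(-1)^{q(x)|S|/2}U_x^S$.

\medskip\noindent\textbf{a):} We may assume that $S\setminus S'$ is not empty. Then $\tau(U_x^SU_y^{S'})$ vanishes unless $x=0$, and in that case it vanishes unless $y=0$. Hence $\tau(\Pi_S(b)\Pi_{S'}(b'))=d^{-4}$ for all $b,b'$.

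\medskip\noindent\textbf{b):} This follows from $U_x^SU_y^{S'}=(-1)^{[x,y]\,|S\cap S'|}U_y^{S'}U_x^S$.

\medskip\noindent\textbf{c):} The same relation now gives $U_y^{S'}\Pi_S(b)=\Pi_S(b+y)U_y^{S'}$. Thus $\Pi_S(b)U_y^{S'}\Pi_S(b)=0$ for $y\neq0$, and
\[
\Pi_S(b)\Pi_{S'}(b')\Pi_S(b)=d^{-2}\Pi_S(b).
\]
So $\Pi_S(H)\Pi_{S'}(H)$ is an $|H|\times|H|$ block matrix whose blocks have norm $1/d$, and its norm is at most $|H|/d$.

\medskip\noindent\textbf{d):} The quantity $\av_x\langle P_x^S\rangle^2$ is the expectation of $\av_xP_x^S\otimes P_x^S$ in two copies of the state. Regrouping the factors by qubit, this matrix acts as the $N$-th tensor power of
\[
\tfrac14\big(I+A+A'-AA'\big),\qquad A=X^{\otimes2|S|},\quad A'=Z^{\otimes2|S|},
\]
where the minus sign comes from $i^{2|S|}=-1$. The involutions $A$ and $A'$ commute, so the displayed matrix has eigenvalues $\pm1/2$. Its $N$-th tensor power therefore has norm $1/d$.

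\end{document}
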